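\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Jj}{\mathfrak{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}[1]{{\mathcal H}^{#1}}
\newcommand{\Leb}[1]{{\mathcal L}^{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[A short existence proof for the PMCM equation]{A short existence proof for the prescribed mean curvature measure equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Leonardi and Comi on the existence of $BV$ solutions to the non-parametric prescribed mean curvature equation with measure data. The proof applies to every admissible non-extremal measure. Its main step, the lower semicontinuity of the energy, takes a single cut-off around the graph of the limit function. Minimizers are then shown to be weak solutions by the Hahn--Banach theorem in $L^1$ and a shifted mollification. Only textbook facts on $BV$ functions are assumed.
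\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper, $\Omega\subset\R^n$, $n\ge1$, is a bounded open set with Lipschitz boundary, and $\mu$ is a finite signed Radon measure on $\Omega$. We are concerned with the \emph{prescribed mean curvature measure equation}
\begin{equation}\tag{PMCM}\label{eq:PMCM}
\Div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=\mu\quad\text{on }\Omega .
\end{equation}
Leonardi and Comi \cite{LC} gave this equation a meaning for $u\in BV(\Omega)$ and solved it by the direct method. Our purpose is to prove their theorem by a much shorter argument.

\subsection{Context and earlier work}
When $\mu$ has a regular density, the solvability of \eqref{eq:PMCM} is classically governed by a bound on $|\mu(E)|$ in terms of the perimeter $P(E)$; see \cite{Gia,Giu78}. Measure data were considered by Ziemer \cite{Z}, under a growth condition that rules out mass on hypersurfaces, and by Dai, Trudinger and Wang \cite{DTW}, by non-variational methods.

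If $\mu$ charges a hypersurface, the term $\int u\,d\mu$ in the energy is not lower semicontinuous in $L^1$, and one has to show that the area makes up for the loss. In \cite{LC} this is done for measures that split into three parts of special type. The singular part is handled by two truncations, Lusin's theorem, a Besicovitch covering, a Poincar\'e trace inequality and a blow-up lemma for $|Du|$. The equation is then derived by convex duality in the space of vector measures, with the help of the approximation, pairing and Gauss--Green results of \cite{CL}.

The parametric problem was treated independently by Schmidt \cite{S}. Ficola and Schmidt \cite{FS2} later proved semicontinuity and existence of minimizers for a large class of integrands, which includes the area, with no structural assumption on $\mu$. Their proof adds a variable in order to reduce the problem to a total variation functional. That case is settled in \cite{FS1}, through the coarea formula and an extension of the parametric theory of \cite{S} to signed measures. Duality for these functionals is taken up in Ficola's thesis \cite{F}.

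\subsection{The main result and the idea of the proof}
We use the setting of \cite{LC}. Let $u^+$ and $u^-$ be the approximate upper and lower limits of $u$. For a Borel function $\lambda:\Omega\to[0,1]$ put $u^\lambda=\lambda u^++(1-\lambda)u^-$, and let $u^*=(u^++u^-)/2$. The measure $\mu$ is \emph{admissible} if $|\mu|$ vanishes on $\Haus{n-1}$-null sets and, for some $C>0$,
\begin{equation}\label{eq:adm}
\left|\int_\Omega v^*\,d|\mu|\right|\le C\|v\|_{BV(\Omega)}\qquad\text{for all }v\in BV(\Omega)\cap L^\infty(\Omega).
\end{equation}
It is \emph{non-extremal} if the perimeter bound
\begin{equation}\label{eq:PB}
|\mu(E^1\cap\Omega)|\le L\,P(E)\qquad\text{for all measurable }E\subset\Omega
\end{equation}
holds with some $0<L<1$. Here $E^1$ is the set of points at which $E$ has density $1$.

The notion of solution in \cite{LC} follows an idea of Scheven and Schmidt \cite{SS}. It involves the distribution
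\[
(T,Du)_\lambda:=\Div(uT)-u^\lambda\Div T,
\]
a variant of Anzellotti's pairing \cite{A} introduced in \cite{CDM}, and the area measure $\sqrt{1+|Du|^2}$, which is the total variation of $(\Leb n,Du)$.

\begin{definition}\label{def:sol}
A function $u\in BV(\Omega)$ is a \emph{weak solution} of \eqref{eq:PMCM} if, for some $T\in L^\infty(\Omega;\R^n)$ and some Borel function $\lambda:\Omega\to[0,1]$,
\begin{gather}
\|T\|_{L^\infty}\le1,\qquad \Div T=\mu\quad\text{on }\Omega,\label{eq:T}\\
(T,Du)_\lambda=\sqrt{1+|Du|^2}-\sqrt{1-|T|^2}\,\Leb n\quad\text{as measures on }\Omega.\label{eq:pair}
\end{gather}
\end{definition}

Fix a ball $B$ with $\Omega\Subset B$ and a function $\phi\in W^{1,1}(B)$. Fix also a Hahn decomposition $\Omega=\Omega_+\cup\Omega_-$, with $\pm\mu\ge0$ on $\Omega_\pm$, and let $\lambda_\mu=\chi_{\Omega_-}$. We abbreviate $u^{\lambda_\mu}$ to $\hat u$, so that
\[
\hat u=u^-\ \text{ on }\Omega_+,\qquad \hat u=u^+\ \text{ on }\Omega_- .
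\]
On the class $\cS(\phi)=\{u\in BV(B):u=\phi\text{ a.e.\ on }B\setminus\Omega\}$ we consider the energy
\[
\Jj_\mu[u]=\sqrt{1+|Du|^2}(B)+\int_\Omega\hat u\,d\mu .
\]

\begin{theorem}\label{thm:main}
Let $\mu$ be admissible.
\begin{enumerate}[{\rm(i)}]
\item If \eqref{eq:PB} holds with $L=1$, then $\Jj_\mu$ is lower semicontinuous on $\cS(\phi)$ with respect to $L^1$ convergence.
\item If $\mu$ is non-extremal, then $\Jj_\mu$ has a minimizer in $\cS(\phi)$.
\item Every minimizer of $\Jj_\mu$ in $\cS(\phi)$ is a weak solution of \eqref{eq:PMCM} with $\lambda=\lambda_\mu$. The same field $T$ serves for all minimizers.
\end{enumerate}
In particular, \eqref{eq:PMCM} has a weak solution for every admissible non-extremal $\mu$.
\end{theorem}

The measures in \cite{LC} are sums of three admissible measures, and hence are admissible. Thus Theorem~\ref{thm:main} contains the semicontinuity and existence theorems of \cite[Section~4]{LC} and the main theorem of \cite[Section~5]{LC}. Our contribution is the proof. In the present generality, (i) and (ii) are due to Ficola and Schmidt \cite{FS2}. We claim no priority for (iii) either, in view of \cite{F}, of which we have seen only part of the abstract.

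To prove (i), we write $\int(\hat v-\hat u)\,d\mu$ as an integral against $\mu\otimes\Leb1$ over the region between the graphs of $u$ and $v$. We split this integral with a cut-off function adapted to the completed graph
\[
G_u=\{(x,t)\in B\times\R:\ u^-(x)\le t\le u^+(x)\}.
\]
The contribution of $G_u$ is nonnegative, by the definition of $\hat u$. Away from $G_u$, the perimeter bound controls the integral by the area of the two graphs in that region, and the graph of $u$ has no area there. What remains is the area near $G_u$, which is lower semicontinuous. The argument needs no decomposition of $\mu$ or $Du$ into parts of different dimension, no covering, no modification of the sequence and no parametric semicontinuity theorem with measure data.

For (iii) we use duality only for Sobolev competitors, as in Ekeland and Temam \cite[Chapter~V]{ET}, and then pass to $BV$ by approximation; compare Beck and Schmidt \cite{BS}. The error in \eqref{eq:pair} tends to zero in $L^1$ along a minimizing sequence, so no result on pairings or normal traces is required.

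Both steps rest on one approximation statement, Proposition~\ref{prop:approx}. Results of this kind are known \cite{CL,FS1,FS2}, and we give a direct proof by evaluating a mollification at a shifted point. Such shifts are a standard device near a Lipschitz boundary (see, e.g., \cite{EG}), and an off-centre variant of the pointwise convergence of mollified $BV$ functions appears in \cite[Section~5]{MR}. Here a single shift enforces the boundary condition and selects the required side of each jump.

\section{Preliminaries}\label{sec:prelim}

The approximate limits of a measurable function $v$ are the Borel functions
\[
v^+(x)=\inf\{t\in\R:\ \{v>t\}\text{ has density }0\text{ at }x\},\qquad v^-=-(-v)^+ .
\]
We need two immediate consequences of the definition, which are also used in \cite{FS1}. First,
\begin{equation}\label{eq:levels}
(\chi_{\{v>t\}})^\pm(x)=\chi_{\{v^\pm>t\}}(x)\qquad\text{whenever }t\ne v^\pm(x).
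\end{equation}
Second, if $f,g$ are bounded and $\eta\ge0$ is continuous, then $(f+g)^+\le f^++g^+$ and $(\eta f)^+=\eta f^+$. Therefore
\begin{equation}\label{eq:subadd}
\eta(f^+-g^+)\le\big(\eta(f-g)\big)^+,\qquad \eta(f^--g^-)\ge\big(\eta(f-g)\big)^- .
\end{equation}

Besides compactness in $BV$ and the Poincar\'e inequality, we use the following classical facts.

\smallskip
\noindent\emph{The Federer--Vol'pert theorem} \cite[Theorem~3.78]{AFP}. For a $BV$ function $v$ there is a Borel field of unit vectors $\nu_v$ such that, at $\Haus{n-1}$-a.e.\ $x$, the values $v^\pm(x)$ are finite and, as $\eps\to0^+$,
\begin{equation}\label{eq:blowup}
v(x+\eps\,\cdot)\to v^+(x)\chi_{\{z\,:\,z\cdot\nu_v(x)>0\}}+v^-(x)\chi_{\{z\,:\,z\cdot\nu_v(x)<0\}}\quad\text{in }L^1_{\rm loc}(\R^n).
\end{equation}
For Sobolev functions, $v^+=v^-$ holds $\Haus{n-1}$-a.e. In particular $(\phi+w)^\pm=\phi^*+w^\pm$ holds $\Haus{n-1}$-a.e.\ for every $w\in BV(B)$.

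\smallskip
\noindent\emph{The coarea formula} \cite[Theorem~3.40]{AFP}. For $v\in BV(B)$ one has, as measures on $B$,
\[
Dv=\int_\R D\chi_{\{v>t\}}\,dt,\qquad |Dv|=\int_\R|D\chi_{\{v>t\}}|\,dt .
\]

\smallskip
\noindent\emph{Semicontinuity of the total variation.} If vector Radon measures $\sigma_j$ converge to a Radon measure $\sigma$ in the sense of distributions, then $|\sigma|(A)\le\liminf_j|\sigma_j|(A)$ for open sets $A$. By Cavalieri's formula and Fatou's lemma,
\begin{equation}\label{eq:lscTV}
\int\zeta\,d|\sigma|\le\liminf_{j\to\infty}\int\zeta\,d|\sigma_j|\qquad\text{for every continuous }\zeta\ge0 .
\end{equation}

\smallskip
\noindent\emph{Miranda's theorem} \cite[Theorem~14.6]{Giu84}. For $v\in BV(B)$, the subgraph $V=\{(x,t)\in B\times\R:t<v(x)\}$ has finite perimeter in $B\times\R$. Its perimeter measure $\alpha_v:=|D\chi_V|$ on $B\times\R$ satisfies
\begin{equation}\label{eq:miranda}
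\alpha_v(B\times\R)=\sqrt{1+|Dv|^2}(B).
\end{equation}

The next two properties of $\alpha_v$ are also well known. We include their proofs.

\begin{lemma}\label{lem:graph}
Let $v\in BV(B)$. Then $\alpha_v$ is concentrated on $G_v$, and for every bounded continuous $\eta\ge0$ on $B\times\R$,
\begin{equation}\label{eq:slice}
\int_\R\int_B\eta(\cdot,t)\,d|D\chi_{\{v>t\}}|\,dt\le\int\eta\,d\alpha_v .
\end{equation}
\end{lemma}

\begin{proof}
If $t>s>v^+(x)$, then near $(x,t)$ the set $V$ is contained in $\{v>s\}\times\R$, so it has density $0$ at $(x,t)$. Similarly, $V$ has density $1$ at $(x,t)$ if $t<v^-(x)$. A perimeter measure is concentrated on the points of density $1/2$ \cite[Theorems~3.59 and~3.61]{AFP}, which gives the first claim.

The left-hand side of \eqref{eq:slice} defines a measure $\beta$ on $B\times\R$, whose mass is $|Dv|(B)$ by the coarea formula. By Fubini's theorem, $D_x\chi_V=D\chi_{\{v>t\}}\otimes dt$. Hence $|D_x\chi_V|\le\beta$. Moreover, the projection of $D_x\chi_V$ onto $B$ is $Dv$, so the mass of $|D_x\chi_V|$ is at least $|Dv|(B)$. It follows that $\beta=|D_x\chi_V|\le\alpha_v$.
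\end{proof}

\section{Admissible measures and smooth approximation}\label{sec:adm}

From now on $\mu$ is admissible. Let $v\in BV(\Omega)$ and $N>0$. By \eqref{eq:blowup}, the precise representative of $\min\{|v|,N\}$ is $\Haus{n-1}$-a.e.\ the mean of $\min\{|v^+|,N\}$ and $\min\{|v^-|,N\}$. Applying \eqref{eq:adm} to this function and letting $N\to\infty$, we get
\begin{equation}\label{eq:integrable}
\int_\Omega\big(|v^+|+|v^-|\big)\,d|\mu|\le2C\|v\|_{BV(\Omega)} .
\end{equation}
In particular, $\Jj_\mu$ is finite on $\cS(\phi)$.

\begin{proposition}\label{prop:approx}
Let $w\in\cS(0)$ and $p\in L^1(B;\R^{1+n})$. There are $w_j\in C_c^\infty(\Omega)$ such that $w_j\to w$ in $L^1(B)$, $w_j\to\hat w$ in $L^1(\Omega;|\mu|)$, and
\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\int_B|p+(0,\nabla w_j)|\,dx\le\big|p\,\Leb n+(0,Dw)\big|(B).
\end{equation}
\end{proposition}

We shall take $p=0$ for the total variation, and $p=(1,\nabla\phi)$ for the area.

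\begin{proof}
The truncations $w^N=\max\{-N,\min\{w,N\}\}$ converge to $w$ in the $BV$ norm, by the coarea formula. The functions $(w^N)^\pm$ are the truncations of $w^\pm$, so they converge to $w^\pm$ in $L^1(\Omega;|\mu|)$ by \eqref{eq:integrable}. By a diagonal argument we may thus assume that $w$ is bounded. We extend $w$ and $p$ by zero to $\R^n$.

\smallskip
\emph{Step 1: an outward field.} There is $X_0\in C_c^\infty(\R^n;\R^n)$ such that, for all small $\eps>0$,
\begin{equation}\label{eq:out}
x+\eps(X_0(x)+y)\notin\Omega\qquad\text{whenever }x\notin\Omega\text{ and }|y|\le2 .
\end{equation}
Indeed, $\Omega$ is locally a Lipschitz subgraph. So there are finitely many open sets $O_i$ covering $\partial\Omega$, vectors $a_i$ (large multiples of the local vertical directions) and $s_0>0$ such that $x+s(a_i+y)\notin\Omega$ for $x\in O_i\setminus\Omega$, $|y|\le2$ and $0\le s\le s_0$. Choose nonnegative $\psi_i\in C^\infty_c(O_i)$ with $\sum_i\psi_i=1$ near $\partial\Omega$, and set $X_0=\sum_i\psi_ia_i$. If $x\notin\Omega$ and $\sum_i\psi_i(x)=1$, the point in \eqref{eq:out} is reached from $x$ by the successive steps $\eps\psi_i(x)(a_i+y)$. For $\eps$ small, uniformly in $x$, each nonzero step starts in the corresponding $O_i$, so none of them enters $\Omega$. The other points $x\notin\Omega$ have distance from $\Omega$ bounded below, and for them \eqref{eq:out} is clear.

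\smallskip
\emph{Step 2: shifted mollification.} Fix $X\in X_0+C_c^\infty(\Omega;\R^n)$. Let $\rho\in C_c^\infty(B_1)$ be nonnegative with integral $1$, and let $\rho_\eps=\eps^{-n}\rho(\cdot/\eps)$. For an integrable function or a finite vector measure $\sigma$ put
\[
R_\eps\sigma(x)=(\rho_\eps*\sigma)(x+\eps X(x)),\qquad\text{and let}\quad w_\eps=R_\eps w .
\]
The smooth function $w_\eps$ vanishes outside the compact set $\{x:\dist(x+\eps X(x),\Omega)\le\eps\}$. This set lies in $\Omega$ by \eqref{eq:out}, so $w_\eps\in C_c^\infty(\Omega)$.

For small $\eps$, the map $x\mapsto x+\eps X(x)$ is a diffeomorphism of $\R^n$ with differential $I+O(\eps)$. A change of variables and the chain rule give
\[
\|R_\eps\sigma\|_{L^1}\le(1+O(\eps))\,|\sigma|(\R^n),\qquad\|\nabla w_\eps-R_\eps Dw\|_{L^1}=O(\eps).
\]
We have $R_\eps f\to f$ in $L^1$ for $f\in C_c(\R^n)$, and hence, by the first bound, for all $f\in L^1(\R^n)$. Thus $w_\eps\to w$ in $L^1$. With $\sigma=p\,\Leb n+(0,Dw)$ we also obtain, as $\eps\to0$,
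\[
\|p+(0,\nabla w_\eps)\|_{L^1}=\|R_\eps\sigma\|_{L^1}+o(1)\le|\sigma|(B)+o(1).
\]

\smallskip
\emph{Step 3: choice of $X$.} Let $Y=-2\nu_w$ on $\Omega_+$ and $Y=2\nu_w$ on $\Omega_-$. We have
\[
w_\eps(x)=\int_{B_1(X(x))}\rho(X(x)-z)\,w(x+\eps z)\,dz .
\]
If $|X(x)-Y(x)|<1$, the ball $B_1(X(x))$ lies in the half-space $\{z:z\cdot Y(x)>0\}$, where the limit in \eqref{eq:blowup} for $w$ equals $\hat w(x)$. Therefore $w_\eps\to\hat w$ at $|\mu|$-a.e.\ point of $\{|X-Y|<1\}$. By dominated convergence and Chebyshev's inequality,
\[
\limsup_{\eps\to0}\int_\Omega|w_\eps-\hat w|\,d|\mu|\le2\|w\|_{L^\infty}\int_\Omega|X-Y|\,d|\mu| .
\]
Since $C_c^\infty(\Omega)$ is dense in $L^1(\Omega;|\mu|)$, for each $j$ we can choose $X$ so that the right-hand side is less than $1/j$. We then take $w_j=w_\eps$ with $\eps$ sufficiently small.
\end{proof}

\begin{corollary}\label{cor:PB}
If $\mu$ satisfies \eqref{eq:PB}, then
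\begin{equation}\label{eq:PBfun}
\left|\int_\Omega\hat w\,d\mu\right|\le L\,|Dw|(B)\qquad\text{for all }w\in\cS(0).
\end{equation}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:approx} with $p=0$, it suffices to consider $w\in C_c^\infty(\Omega)$. For a.e.\ $t>0$ the open sets $\{w>t\}$ and $\{w<-t\}$ are smooth by Sard's theorem, so each equals its set of points of density $1$. Now apply \eqref{eq:PB} and the coarea formula to
\[
\int_\Omega w\,d\mu=\int_0^\infty\big(\mu(\{w>t\})-\mu(\{w<-t\})\big)\,dt .\qedhere
\]
\end{proof}

\section{Minimizing the functional \texorpdfstring{$\Jj_\mu$}{J}}\label{sec:min}

\subsection{Coercivity}
Assume \eqref{eq:PB}, and let $u\in\cS(\phi)$ and $w=u-\phi$. Then $\hat u=\phi^*+\hat w$ holds $|\mu|$-a.e., and \eqref{eq:PBfun} gives
\begin{equation}\label{eq:coercive}
\Jj_\mu[u]\ge(1-L)\,|Dw|(B)-\|\nabla\phi\|_{L^1(B)}+\int_\Omega\phi^*\,d\mu .
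\end{equation}

\subsection{Lower semicontinuity and existence of minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\bar\mu=\mu\otimes\Leb1$, regarded as a locally finite measure on $B\times\R$ concentrated on $\Omega\times\R$. Fix $u\in\cS(\phi)$ and $\eps>0$. The finite measure $\alpha_u$ is concentrated on the Borel set $G_u$. By the regularity of Radon measures, there are a compact set $K\subset G_u$ and an open set $O$, with $K\subset O\subset B\times\R$, such that
\[
\alpha_u\big((B\times\R)\setminus K\big)\le\eps,\qquad|\bar\mu|(O\setminus K)\le\eps .
\]
Choose $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. Put $\eta=1-\zeta$ and $M=\|\nabla\zeta\|_{L^\infty}$, and note that $\int\eta\,d\alpha_u\le\eps$.

Let $v\in\cS(\phi)$ be arbitrary, and define
\[
h(x,t)=\chi_{\{\hat v>t\}}(x)-\chi_{\{\hat u>t\}}(x)\qquad\text{on }\Omega\times\R .
\]
By \eqref{eq:integrable} and Fubini's theorem, $h$ is $|\bar\mu|$-integrable and $\int h\,d\bar\mu=\int_\Omega(\hat v-\hat u)\,d\mu$. Hence, by \eqref{eq:miranda},
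\begin{equation}\label{eq:diff}
\Jj_\mu[v]-\Jj_\mu[u]=\alpha_v(B\times\R)-\alpha_u(B\times\R)+\int\zeta h\,d\bar\mu+\int\eta h\,d\bar\mu .
\end{equation}

\emph{Near the graph.} Let $(x,t)\in G_u$. If $x\in\Omega_+$, then $t\ge u^-(x)=\hat u(x)$, so $h(x,t)\ge0$. If $x\in\Omega_-$, then $t\le u^+(x)=\hat u(x)$, so $h(x,t)\le0$ unless $t=\hat u(x)$; the exceptional set is $|\bar\mu|$-null. Thus $h\bar\mu\ge0$ on $G_u\supset K$. Since $|h|\le1$,
\begin{equation}\label{eq:near}
\int\zeta h\,d\bar\mu\ge-|\bar\mu|(O\setminus K)\ge-\eps .
\end{equation}

\emph{Away from the graph.} Put $f_t=\chi_{\{v>t\}}$, $g_t=\chi_{\{u>t\}}$ and $\eta_t=\eta(\cdot,t)$. For a.e.\ $t$ we have $f_t,g_t\in BV(B)$, and the sets $\{\hat v=t\}$ and $\{\hat u=t\}$ are $|\mu|$-null. Fix such a $t$. By \eqref{eq:levels}, $h(\cdot,t)=\hat f_t-\hat g_t$ holds $|\mu|$-a.e. Since $u=v$ outside $\Omega$, the function $w_t=\eta_t(f_t-g_t)$ belongs to $\cS(0)$. By \eqref{eq:subadd}, $\eta_t(\hat f_t-\hat g_t)$ is at least $\hat w_t$ on $\Omega_+$ and at most $\hat w_t$ on $\Omega_-$. So \eqref{eq:PBfun} with $L=1$ and the product rule give
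\begin{align*}
\int_\Omega\eta_t\,h(\cdot,t)\,d\mu&\ge\int_\Omega\hat w_t\,d\mu\ge-|Dw_t|(B)\\
&\ge-\int_B\eta_t\,d|Df_t|-\int_B\eta_t\,d|Dg_t|-M\int_B|f_t-g_t|\,dx .
\end{align*}
Integrating in $t$ and using \eqref{eq:slice} for both $v$ and $u$, we find
\begin{equation}\label{eq:away}
\int\eta h\,d\bar\mu\ge-\int\eta\,d\alpha_v-\eps-M\|v-u\|_{L^1(B)} .
\end{equation}

\emph{Conclusion.} We insert \eqref{eq:near}, \eqref{eq:away} and $\alpha_u(B\times\R)\le\int\zeta\,d\alpha_u+\eps$ in \eqref{eq:diff}. This gives
\[
\Jj_\mu[v]-\Jj_\mu[u]\ge\int\zeta\,d\alpha_v-\int\zeta\,d\alpha_u-M\|v-u\|_{L^1(B)}-3\eps ,
\]
where $\zeta$ and $M$ do not depend on $v$. If $v_j\in\cS(\phi)$ and $v_j\to u$ in $L^1(B)$, then the subgraphs of $v_j$ converge in measure to that of $u$. By \eqref{eq:lscTV} we obtain $\liminf_j\Jj_\mu[v_j]\ge\Jj_\mu[u]-3\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
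Since $L<1$, \eqref{eq:coercive} and the Poincar\'e inequality on $\cS(0)$ show that a minimizing sequence is bounded in $BV(B)$. A subsequence converges in $L^1(B)$ to some $u\in\cS(\phi)$, and $u$ is a minimizer by part~(i).
\end{proof}

\section{Existence of weak solutions via the Hahn--Banach theorem}\label{sec:dual}

We first construct the field $T$. The following lemma bounds the error in \eqref{eq:pair} by the excess of energy.

\begin{lemma}\label{lem:T}
Assume that $m:=\inf_{\cS(\phi)}\Jj_\mu>-\infty$. Then there is a field $T$ satisfying \eqref{eq:T} such that, for all $v\in\phi+C_c^\infty(\Omega)$,
\begin{equation}\label{eq:defect}
\int_\Omega\Big|\sqrt{1+|\nabla v|^2}-\sqrt{1-|T|^2}-T\cdot\nabla v\Big|\,dx\le\Jj_\mu[v]-m .
\end{equation}
\end{lemma}

\begin{proof}
For $p\in L^1(\Omega;\R^{1+n})$ and $w\in C_c^\infty(\Omega)$ set
\[
I(p,w)=\int_\Omega|p+(0,\nabla w)|\,dx+\int_\Omega w\,d\mu,\qquad\kappa(p)=\inf_{w\in C_c^\infty(\Omega)}I(p,w).
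\]
Dividing the inequality $\Jj_\mu[\phi+sw]\ge m$ by $s$ and letting $s\to+\infty$, we get $I(0,w)\ge0$. Hence $-\|p\|_{L^1}\le\kappa(p)\le\|p\|_{L^1}$. The function $I$ is subadditive and positively homogeneous in the pair $(p,w)$, so $\kappa$ is sublinear.

Let $p_0=(1,\nabla\phi)$. By the Hahn--Banach theorem there is a linear functional $\ell\le\kappa$ with $\ell(p_0)=\kappa(p_0)$. Since $\ell(p)\le\|p\|_{L^1}$, it is represented by a pair $(\tau,T)\in L^\infty(\Omega;\R\times\R^n)$ with $\tau^2+|T|^2\le1$ a.e. For $w\in C_c^\infty(\Omega)$,
\[
-\int_\Omega T\cdot\nabla w\,dx=\ell(0,-\nabla w)\le I\big((0,-\nabla w),w\big)=\int_\Omega w\,d\mu .
\]
Replacing $w$ by $-w$ gives equality, which proves \eqref{eq:T}.

The difference $\Jj_\mu[\phi+w]-I(p_0,w)$ does not depend on $w$. Therefore, for $v=\phi+w$,
\[
\Jj_\mu[v]-m\ge I(p_0,w)-\kappa(p_0)=\int_\Omega\Big(\sqrt{1+|\nabla v|^2}-\tau-T\cdot\nabla v\Big)\,dx ,
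\]
where we used $\kappa(p_0)=\ell(p_0)$ and $\Div T=\mu$. Now $\tau\le\sqrt{1-|T|^2}$, and by the Cauchy--Schwarz inequality $\sqrt{1-|T|^2}+T\cdot\nabla v\le\sqrt{1+|\nabla v|^2}$. This proves \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $u$ be a minimizer, so that $m=\Jj_\mu[u]$ is finite. Let $T$ be given by Lemma~\ref{lem:T}; it does not depend on $u$. Apply Proposition~\ref{prop:approx} with $w=u-\phi$ and $p=(1,\nabla\phi)$, and put $u_j=\phi+w_j$. Then $u_j\to u$ in $L^1(B)$, $\hat u_j\to\hat u$ in $L^1(\Omega;|\mu|)$, and
\begin{equation}\label{eq:area}
\limsup_{j\to\infty}\int_B\sqrt{1+|\nabla u_j|^2}\,dx\le\sqrt{1+|Du|^2}(B).
\end{equation}
In particular $\Jj_\mu[u_j]\to m$.

Let $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$. We compute the limit of $\int\psi\,T\cdot\nabla u_j\,dx$ in two ways. By \eqref{eq:area} and by \eqref{eq:lscTV} with the weights $\psi$ and $1-\psi$, we have $\int\psi\sqrt{1+|\nabla u_j|^2}\,dx\to\int\psi\,d\sqrt{1+|Du|^2}$. Hence \eqref{eq:defect} yields
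\begin{equation}\label{eq:lim1}
\int_\Omega\psi\,T\cdot\nabla u_j\,dx\to\int_\Omega\psi\,d\sqrt{1+|Du|^2}-\int_\Omega\psi\sqrt{1-|T|^2}\,dx .
\end{equation}
On the other hand, every $v\in W^{1,1}(\Omega)$ satisfies
\[
\int_\Omega\psi\,T\cdot\nabla v\,dx=-\int_\Omega v\,T\cdot\nabla\psi\,dx-\int_\Omega\psi\,\hat v\,d\mu .
\]
For smooth $v$ this is the equation $\Div T=\mu$ tested with $\psi v$, and the general case follows by density and \eqref{eq:integrable}. Taking $v=u_j$, we obtain
\begin{equation}\label{eq:lim2}
\int_\Omega\psi\,T\cdot\nabla u_j\,dx\to-\int_\Omega u\,T\cdot\nabla\psi\,dx-\int_\Omega\psi\,\hat u\,d\mu=\big\langle(T,Du)_{\lambda_\mu},\psi\big\rangle .
\end{equation}
The functions $\psi$ considered span $C_c^\infty(\Omega)$. So \eqref{eq:lim1} and \eqref{eq:lim2} show that \eqref{eq:pair} holds in the sense of distributions, with $\lambda=\lambda_\mu$. Its right-hand side is a finite measure, and therefore it is an identity between measures.
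\end{proof}

\end{document}
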